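\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Liouville theorem for the nonlocal H\'enon equation]{A short proof of the Liouville theorem for the nonlocal H\'enon equation in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B53, 35R11, 45G05}
\keywords{Fractional Laplacian, H\'enon equation, Liouville theorem, Kelvin transform}

\begin{abstract}
We give a short, self-contained proof that
$$(-\Delta)^s u=|x|^\alpha u^p\quad\mbox{in }\R^N,\qquad 0<s<1,\quad N>2s,\quad \alpha>-2s,$$
has no positive, locally bounded distributional solution when
$$1<p<p^*_{\alpha,s}:=\frac{N+2s+2\alpha}{N-2s}.$$
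The usual procedure of starting and continuing the moving spheres is replaced by one inequality for the maximum of a quotient, together with the intermediate value theorem. No regularity beyond continuity is needed.
\end{abstract}

\maketitle

\section{Introduction}

The fractional Laplacian is the basic model of diffusion by jumps. Nonexistence theorems in the whole space are a main tool for the nonlinear problems that it drives, since they turn blow-up arguments into a priori bounds. This note deals with such a theorem for the nonlocal H\'enon equation
\begin{equation}\label{Henon}
(-\Delta)^s u=|x|^\alpha u^p\quad\mbox{in }\R^N,
\end{equation}
where $0<s<1$, $N>2s$, $\alpha>-2s$ and $p>1$ throughout. The operator
$$(-\Delta)^s\varphi(x)=a_{N,s}\,\mathrm{P.V.}\!\int_{\R^N}\frac{\varphi(x)-\varphi(y)}{|x-y|^{N+2s}}\,dy$$
is normalized to have symbol $|\xi|^{2s}$. We call $u\ge0$ a \emph{distributional solution} of \eqref{Henon} if $(1+|x|)^{-N-2s}u\in L^1(\R^N)$, $|x|^\alpha u^p\in L^1_{loc}(\R^N)$ and
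$$\int_{\R^N}u\,(-\Delta)^s\varphi=\int_{\R^N}|x|^\alpha u^p\varphi\qquad\mbox{for all }\varphi\in C_c^\infty(\R^N).$$

For $s=1$, nonexistence in the subcritical range is due to Gidas and Spruck \cite{GS} when $\alpha=0$. For the weighted equation see \cite{RZ,GM} and the references there.

In the nonlocal case the full range was reached independently by Barrios and Quaas \cite{BQ} and by Dai and Qin \cite{DQ}. Later proofs, in more general settings, were given by Yang \cite{Yang} and Xu \cite{Xu}. All of them compare $u$ with its Kelvin transform in the ball $B_\lambda$ of radius $\lambda$ centered at the origin, and they do so in three stages. The comparison is first proved for small $\lambda$, then shown to be strict at the limiting radius, and then continued beyond that radius. The first and third stages rely on a maximum principle for narrow domains or on the Hardy--Littlewood--Sobolev inequality. The final contradiction comes from an eigenvalue estimate in \cite{BQ}, and from an iteration of lower bounds in \cite{DQ,Yang,Xu}.

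Recently Li, Lu and Zhang \cite{LLZ}, building on \cite{OAI,MW}, proved the corresponding theorem for systems. Their route is a longer one, through gradient estimates, a localized Pohozaev identity and a comparison of level sets.

Our purpose is to give a simpler proof of the Liouville theorem \cite[Theorem 1.1]{BQ}, in the following form.

\begin{theorem}\label{Liouville}
Let $0<s<1$, $N>2s$, $\alpha>-2s$ and
$$1<p<p^*_{\alpha,s}=\frac{N+2s+2\alpha}{N-2s}.$$
Then every nonnegative, locally bounded distributional solution of \eqref{Henon} is zero. If $p\le\frac{N+\alpha}{N-2s}$, the same holds without local boundedness.
\end{theorem}

\begin{remark}
Local boundedness is not written in \cite[Theorem 1.1]{BQ}, but it is a hypothesis of \cite[Lemma 2.1]{BQ}, on which the proof there rests. As is well known, it cannot be dropped when $p>\frac{N+\alpha}{N-2s}$. Indeed, in that case $\theta:=\frac{2s+\alpha}{p-1}$ lies in $(0,N-2s)$, so the Riesz potential of order $2s$ of $|x|^{-\theta-2s}$ is $A|x|^{-\theta}$ for some $A\in(0,\infty)$. Hence $A^{-1/(p-1)}|x|^{-\theta}$ is a positive distributional solution. Theorem \ref{Liouville} thus also gives the unrestricted statement for every $p$ for which it is true.
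\end{remark}

We add three comments on the proof.

\smallskip
i) Subcriticality says exactly that there is an exponent $\gamma$ with
\begin{equation}\label{gamma}
N-2s<\gamma<\frac{N+2s+2\alpha}{p}.
\end{equation}
We use $\gamma$ in place of the exponent $N-2s$ of the Kelvin transform, and consider
$$M(\lambda)=\sup_{0<|x|\le1}\ |x|^\gamma\,\frac{u(\lambda x)}{u(\lambda x/|x|^2)},\qquad\lambda\ge0 .$$
The first inequality in \eqref{gamma} makes $M$ continuous, with $M(0)=1$. The second shows that, if $M(\lambda)>1$, a shell of relative width $O(M(\lambda)-1)$ generates at least the fraction $1/p$ of the potential $u$ at some point. A thin shell cannot do this, so $M$ never exceeds $1$.

The three stages above thereby become a single step. We use no maximum principle, Hardy--Littlewood--Sobolev inequality, Schauder estimate, eigenvalue estimate or iteration. The only fact about $(-\Delta)^s$ that we quote is the form of its fundamental solution.

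\smallskip
ii) What is new, to our knowledge, is the use of $M$ and Proposition \ref{shell}. The plan of deriving a lower bound for $u$ from inversions centered at the origin is that of \cite{BQ,DQ}. The reflection identity \eqref{reflection} is the standard one for integral equations \cite{CLO,Li}, and exploiting sets of small measure goes back to \cite{BN}. The results of Section 2 are known in substance (see \cite{Landkof,BQ,Yang}), but we prove them in full.

\smallskip
iii) The paper \cite{BQ} also contains an existence result for $p=p^*_{\alpha,s}$. It is independent of the Liouville theorem and is not treated here.

\medskip
Section 2 passes from \eqref{Henon} to an integral equation, and Section 3 proves Theorem \ref{Liouville}. The letters $c$ and $C$ stand for positive constants, which may depend on $u$ and vary between occurrences.

\section{Distributional solutions and the integral equation}

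Let $\Gamma(x)=c_{N,s}|x|^{2s-N}$ be the fundamental solution, so that $(-\Delta)^s\Gamma=\delta_0$ (see \cite{Landkof,Sil}). For a solution $u$ we write
$$f(y):=|y|^\alpha u^p(y).$$
Since $|x-y|\le(1+|x|)(1+|y|)$, we have
\begin{equation}\label{J}
\Gamma*f(x)\ge c_{N,s}\,J\,(1+|x|)^{2s-N},\qquad J:=\int_{\R^N}(1+|y|)^{2s-N}f(y)\,dy .
\end{equation}

\begin{lemma}\label{integral}
Every nonnegative distributional solution of \eqref{Henon} satisfies $u=\Gamma*f$ almost everywhere. In particular $J<\infty$.
\end{lemma}

\begin{proof}
We test the equation with truncations of $\Gamma$, as in \cite{Sil}. Fix a smooth, concave, nondecreasing function $F$ on $[0,\infty)$ that equals $t$ for $t\le1$ and is constant for $t\ge2$. Then $\Phi:=F(\Gamma)$ is smooth on $\R^N$, and $P:=(-\Delta)^s\Phi$ is bounded. By concavity,
$$P\ge F'(\Gamma)(-\Delta)^s\Gamma=0\quad\mbox{in }\R^N\setminus\{0\}.$$
Moreover $P=\delta_0-(-\Delta)^s\psi$, where $\psi:=\Gamma-\Phi$ is integrable and compactly supported. Hence $P\le C(1+|x|)^{-N-2s}$, and $\widehat P=1-|\xi|^{2s}\widehat\psi$ gives $\int P=1$.

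For $r>0$ let
$$\Phi_r:=r^{2s-N}\Phi(\cdot/r)=r^{2s-N}F(r^{N-2s}\Gamma),\qquad P_r:=(-\Delta)^s\Phi_r=r^{-N}P(\cdot/r).$$
As $F(t)/t$ is nonincreasing, $\Phi_r$ increases to $\Gamma$ when $r\to0$ and decreases to $0$ when $r\to\infty$. Each $\Phi_r$ equals $\Gamma$ outside a ball. So $\Phi_\varepsilon-\Phi_R\in C_c^\infty(\R^N)$, and the equation gives
$$P_\varepsilon*u-P_R*u=(\Phi_\varepsilon-\Phi_R)*f .$$
Let $x$ be a Lebesgue point of $u$ and let $\varepsilon\to0$. Then $P_\varepsilon*u(x)\to u(x)$, by the bound on $P$ and the integrability of $(1+|y|)^{-N-2s}u$. By monotone convergence,
$$u(x)=P_R*u(x)+(\Gamma-\Phi_R)*f(x),$$
and the last term increases to $\Gamma*f(x)$ as $R\to\infty$.

It remains to see that $P_R*u(x)\to0$. Since $P_R*u\ge0$, we already know that $\Gamma*f(x)\le u(x)$, so $J<\infty$ by \eqref{J}. As $\alpha+2s>0$, this implies $\int_{|y|>1}|y|^{-N}u^p\,dy<\infty$. For $R\ge2|x|$ we have $P_R(x-y)\le C(R+|y|)^{-N}$. Jensen's inequality and dominated convergence now give
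\[
P_R*u(x)\le \frac{C}{R^{N}}\int_{B_1}u+C\left(\int_{|y|>1}\frac{u^p(y)}{(R+|y|)^{N}}\,dy\right)^{1/p}\longrightarrow0 .\qedhere
\]
\end{proof}

From now on we choose the representative of $u$ for which $u=\Gamma*f$ everywhere.

\begin{lemma}\label{bounds}
Let $u$ be a nontrivial nonnegative distributional solution of \eqref{Henon}.
\begin{itemize}
\item[a)] $u(x)\ge c\,(1+|x|)^{2s-N}$ in $\R^N$.
\item[b)] $\displaystyle\mu(R):=\inf_{R\le|x|\le2R}u(x)\le C R^{-\frac{2s+\alpha}{p-1}}$ for all $R>0$.
\item[c)] If $u$ is locally bounded, then it is continuous. Moreover, there is $q\in(1,\infty)$ such that $f\in L^q_{loc}(\R^N)$ and, for every $\Lambda>0$,
$$\int_E\Gamma(z-y)f(y)\,dy\le C_\Lambda\|f\|_{L^q(E)}\qquad\mbox{whenever }|z|\le\Lambda,\ E\subset B_\Lambda .$$
\end{itemize}
\end{lemma}

\begin{proof}
a) This is \eqref{J}.

b) Keeping only the annulus $R\le|y|\le2R$ in the integral $\Gamma*f$, we get $\mu(R)\ge cR^{2s+\alpha}\mu(R)^p$. Since $0<\mu(R)<\infty$, the bound follows.

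c) As $\alpha>-2s$, we can choose $q>N/(2s)$ with $\alpha q>-N$. Then $f\in L^q_{loc}$ and $\Gamma\in L^{q'}_{loc}$, and the estimate is H\"older's inequality. In $B_\Lambda$, the potential of $f\chi_{B_{2\Lambda}}$ is the convolution of an $L^q$ function with an $L^{q'}$ function, so it is continuous. The potential of the rest of $f$ is continuous there by dominated convergence, because $J<\infty$.
\end{proof}

\section{The Liouville theorem}

Suppose that $1<p<p^*_{\alpha,s}$ and that $u$ is a nontrivial, nonnegative, locally bounded distributional solution. By Lemma \ref{bounds}, $u$ is positive and continuous. Fix $\gamma$ as in \eqref{gamma} and put
$$\kappa:=N+2s+2\alpha-p\gamma>0,\qquad x^*:=\frac{x}{|x|^2}.$$
For $\lambda\ge0$ and $0<|x|\le1$ define
$$Q(\lambda,x):=|x|^\gamma\,\frac{u(\lambda x)}{u(\lambda x^*)},\qquad Q(\lambda,0):=0 .$$
By Lemma \ref{bounds} a), $Q(\lambda,x)\le C_\Lambda|x|^{\gamma-(N-2s)}$ for $\lambda\le\Lambda$. Thus $Q$ is continuous on $[0,\infty)\times\overline{B_1}$, and
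$$M(\lambda):=\max_{|x|\le1}Q(\lambda,x)$$
is continuous on $[0,\infty)$. Since $Q(0,x)=|x|^\gamma$, we have $M(0)=1$.

The whole proof rests on the next inequality.

\begin{prop}\label{shell}
If $m:=M(\lambda)>1$, then there is $z\in\overline{B_\lambda}$ such that
$$u(z)\le p\int_{S}\Gamma(z-y)f(y)\,dy,\qquad S:=\{y:\ \lambda m^{-p/\kappa}<|y|<\lambda\}.$$
\end{prop}

\begin{proof}
Let $U(x):=u(\lambda x)$ and $g(y):=\lambda^{2s}f(\lambda y)$, so that $U=\Gamma*g$. Put
$$\overline U(x):=|x|^{2s-N}U(x^*),\qquad \overline g(y):=|y|^{-N-2s}g(y^*).$$
Recall that $|x|\,|y|\,|x^*-y^*|=|x-y|$ and
$$|x|^2|x^*-y|^2=|y|^2|x-y^*|^2=|x-y|^2+(1-|x|^2)(1-|y|^2).$$
So $K(x,y):=|x|^{2s-N}\Gamma(x^*-y)$ is symmetric, and $0\le K(x,y)\le\Gamma(x-y)$ for $0<|x|,|y|\le1$. Substituting $y\mapsto y^*$ in the integrals over $\R^N\setminus B_1$, we obtain
\begin{align*}
U(x)&=\int_{B_1}\big(\Gamma(x-y)\,g(y)+K(x,y)\,\overline g(y)\big)\,dy,\\
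\overline U(x)&=\int_{B_1}\big(K(x,y)\,g(y)+\Gamma(x-y)\,\overline g(y)\big)\,dy .
\end{align*}
Hence, for $0<|x|\le1$,
\begin{equation}\label{reflection}
U(x)-\overline U(x)=\int_{B_1}(\Gamma(x-y)-K(x,y))(g-\overline g)\,dy\le\int_{B_1}\Gamma(x-y)(g-\overline g)_+\,dy .
\end{equation}

For $0<|y|<1$ we have
$$\frac{\overline g(y)}{g(y)}=|y|^{-N-2s-2\alpha}\left(\frac{U(y^*)}{U(y)}\right)^p=|y|^{-\kappa}Q(\lambda,y)^{-p}\ge|y|^{-\kappa}m^{-p}.$$
Therefore $g-\overline g\le0$ when $|y|\le m^{-p/\kappa}$. In the rest of $B_1$, Bernoulli's inequality gives
$$g-\overline g\le(1-m^{-p})\,g\le p\,(1-m^{-1})\,g .$$
Now choose $x$ with $Q(\lambda,x)=m$. Then $x\ne0$ and
$$\overline U(x)=|x|^{\gamma-(N-2s)}m^{-1}U(x)\le m^{-1}U(x).$$
At this point \eqref{reflection} yields
$$(1-m^{-1})\,U(x)\le p\,(1-m^{-1})\int_{m^{-p/\kappa}<|y|<1}\Gamma(x-y)g(y)\,dy .$$
Dividing by $1-m^{-1}$ and undoing the scaling, we get the claim with $z=\lambda x$.
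\end{proof}

A thin shell is too small to satisfy this inequality, which leads to the following.

\begin{prop}\label{Mone}
$M(\lambda)\le1$ for every $\lambda\ge0$.
\end{prop}

\begin{proof}
Suppose that $M(\Lambda)>1$. By the intermediate value theorem, every $m\in(1,M(\Lambda))$ equals $M(\lambda)$ for some $\lambda\in(0,\Lambda)$. Proposition \ref{shell} and Lemma \ref{bounds} c) then give a set $S\subset B_\Lambda$ with
$$0<\min_{\overline{B_\Lambda}}u\le p\,C_\Lambda\|f\|_{L^q(S)},\qquad |S|\le(1-m^{-Np/\kappa})\,|B_\Lambda| .$$
As $m\to1$ we have $|S|\to0$, and hence $\|f\|_{L^q(S)}\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Liouville}]
Let $u$ be as above. Given $|z|\ge1$, take $\lambda=|z|^{1/2}$ and $x=|z|^{-3/2}z$, so that $\lambda x=z/|z|$ and $\lambda x^*=z$. The inequality $Q(\lambda,x)\le1$ of Proposition \ref{Mone} reads
$$u(z)\ge|z|^{-\gamma/2}\,u(z/|z|)\ge c\,|z|^{-\gamma/2}.$$
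Comparing with Lemma \ref{bounds} b) as $R\to\infty$, we find $(p-1)\gamma\ge2(2s+\alpha)$. But \eqref{gamma} gives
$$(p-1)\gamma=p\gamma-\gamma<(N+2s+2\alpha)-(N-2s)=2(2s+\alpha).$$
This contradiction proves the first assertion.

For the second, let $p\le\frac{N+\alpha}{N-2s}$, that is, $\frac{2s+\alpha}{p-1}\ge N-2s$, and let $u$ be any nontrivial nonnegative distributional solution. From $u=\Gamma*f$ and Lemma \ref{bounds} b),
$$\int_{B_R}f\le CR^{N-2s}\mu(R)\le C\qquad\mbox{for all }R\ge1 .$$
However, Lemma \ref{bounds} a) gives $f(y)\ge c|y|^{\alpha-p(N-2s)}\ge c|y|^{-N}$ for $|y|\ge1$, so $f$ is not integrable. This contradiction completes the proof.
\end{proof}

\end{document}
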